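\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\ub}{\underline u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fully non-linear elliptic equations]
{A short proof of regularity for fully non-linear elliptic equations on
Hermitian manifolds with Levi flat boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Yuan's theorem on the Dirichlet problem for fully
non-linear elliptic equations on compact Hermitian manifolds with real analytic
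Levi flat boundary, including a bound for the full real Hessian which is
independent of the degeneracy of the equation. The boundary estimate, the
global second order estimate and the Liouville type theorem are all proved
here, without differentiating eigenvalues or splitting into cases according to
their size.
\end{abstract}

\maketitle

\section{Introduction}

Since Yau's solution of the Calabi conjecture \cite{Yau}, the complex
Monge-Amp\`ere equation has been the model for non-linear equations in complex
geometry. Its Dirichlet problem was solved on strictly pseudoconvex domains by
Caffarelli-Kohn-Nirenberg-Spruck \cite{CKNS}. Levi flat boundaries arise from
geodesics in the space of K\"ahler metrics, as in the work of Chen \cite{Chen}.

Let $(\bar M,J,\omega)$, $\bar M=M\cup\partial M$, be a compact connected
Hermitian manifold of complex dimension $n\geq2$ with non-empty smooth
boundary. Given a smooth real $(1,1)$-form $\chi$, put $\g[u]=\chi+\ddbar u$
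and write $\lambda(\g[u])$ for its eigenvalues relative to $\omega$. We study
\begin{equation}\label{main}
f(\lambda(\g[u]))=\psi \text{ in } M,\qquad u=\varphi \text{ on }\partial M.
\end{equation}
As in Caffarelli-Nirenberg-Spruck \cite{CNS}, $f$ is smooth and symmetric on an
open, convex, symmetric cone $\Gamma\subset\{\sum\lambda_i>0\}$ which has its
vertex at the origin and contains the positive orthant. The structure
conditions are
\begin{gather}
f_i:=\partial f/\partial\lambda_i>0 \text{ in }\Gamma,\label{elliptic}\\
f \text{ is concave in }\Gamma,\label{concave}\\
\delta_{\psi,f}:=\inf_{\bar M}\psi-\sup_{\lambda_0\in\partial\Gamma}
\limsup_{\lambda\to\lambda_0}f(\lambda)>0,\label{nondeg}\\
\lim_{t\to+\infty}f(t\lambda)=\sup_\Gamma f \text{ for all }\lambda\in\Gamma.
\label{ray}
\end{gather}
A function $u\in C^2(\bar M)$ is \emph{admissible} if
$\lambda(\g[u])\in\Gamma$ on $\bar M$. An admissible $\ub$ is a
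\emph{subsolution} if $f(\lambda(\g[\ub]))\geq\psi$ in $M$ and $\ub=\varphi$ on
$\partial M$.

\subsection{Statement of main results}

Our aim is a simple proof of the following theorem.

\begin{theorem}[{Yuan \cite[Theorem 1.1]{Y1}}]\label{existence}
Suppose $\partial M$ is real analytic and Levi flat. Let
$\psi\in C^{k,\alpha}(\bar M)$ and $\varphi\in C^{k+2,\alpha}(\partial M)$,
where $k\geq2$ and $0<\alpha<1$. If \eqref{elliptic}--\eqref{ray} hold and
there is an admissible subsolution $\ub\in C^3(\bar M)$, then \eqref{main} has
a unique admissible solution $u\in C^{k+2,\alpha}(\bar M)$, and
\begin{equation}\label{C2}
|u|_{C^2(\bar M)}\leq C
\end{equation}
for a uniform constant $C$. In particular $C$ is independent of
$\delta_{\psi,f}$.
\end{theorem}

\begin{remark}
As in \cite{Y1}, $\varphi$ is extended to a $C^3$ function on $\bar M$. A
constant is \emph{uniform} if it depends only on bounds for
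$|\varphi|_{C^{2,1}}$, $|\psi|_{C^{1,1}}$, $|\ub|_{C^2}$, $|\chi|_{C^2}$ and on
the known data. These are $(\bar M,J,\omega)$, $f$ and, as in
\cite[Section 2]{Y1}, a compact set $\cK\subset\Gamma$ containing the range of
$\lambda(\g[\ub])$.
\end{remark}

Let $\nabla$ be the Levi-Civita connection and
$$K=1+\sup_M|\nabla u|^2.$$
The proof rests on two estimates. In both we assume
\eqref{elliptic}--\eqref{ray} and the existence of an admissible subsolution
$\ub\in C^2(\bar M)$. The first contains \cite[Theorem 1.4]{Y1}.

\begin{theorem}\label{boundary}
Suppose $\partial M$ is real analytic and Levi flat, and $\psi\in C^1(\bar M)$.
Every admissible solution $u\in C^3(M)\cap C^2(\bar M)$ of \eqref{main}
satisfies
$$\sup_{\partial M}|\nabla^2u|\leq CK,$$
where $C$ is uniform and involves only the $C^1$ norms of $\psi$ and $\chi$.
\end{theorem}

\begin{theorem}\label{global}
Suppose $\psi\in C^2(\bar M)$. Every admissible solution
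$u\in C^4(M)\cap C^2(\bar M)$ of \eqref{main} satisfies, with $C$ uniform,
$$\sup_M|\nabla^2u|\leq C\Big(K+\sup_{\partial M}|\nabla^2u|\Big).$$
\end{theorem}

A blow-up argument and a Liouville type theorem then bound $K$. This scheme is
that of Chen \cite{Chen}, Dinew-Ko{\l}odziej \cite{DK}, Sz\'ekelyhidi \cite{Sz}
and Yuan \cite{Y1}. Our contribution lies in the proofs of its steps.

The boundary estimate of \cite{Y1} uses a quantitative lemma on the eigenvalues
of bordered matrices, the dichotomy of Guan-Shi-Sui \cite{GSS} and an
eigenvalue inequality of Guan \cite{Guan}. More general boundaries are treated
in \cite{Y2,Y3,Y4} and, for $k$-Hessian equations, by Collins-Picard \cite{CP}.
The global estimate for $\partial\bar\partial u$ and the Liouville theorem are
quoted in \cite{Y1} from \cite{Sz}, which extends \cite{HMW,DK}. A bound for
the \emph{real} Hessian independent of $\delta_{\psi,f}$ requires more. It was
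obtained by Chu-McCleerey \cite{CM} through a delicate analysis of third order
terms; see also \cite{CHZ}. Recently Chu-Liu \cite{CL} (for $k$-Hessian
equations on K\"ahler manifolds) and Guo-Song \cite{GS} (on closed Hermitian
manifolds) derived gradient bounds without a Liouville theorem. They use
instead stability estimates based on auxiliary Monge-Amp\`ere equations.

None of these results is used below. Apart from textbook facts and linear
elliptic theory, we quote only Cartan's normal form for real analytic Levi flat
hypersurfaces and the Evans-Krylov theorem up to the boundary.

\subsection{Sketch of the proof}

We first make the subsolution strict by adding a small exponential, a device
taken from Jiang-Trudinger-Yang \cite{JTY}. This can be done globally because
$\bar M$ carries a function without critical points; compare the use of Morse
theory in \cite{Y4}. We obtain a function $h$ with $\cL h\geq\varepsilon$ at
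\emph{every} point, where $\cL$ is the normalized linearized operator. This one
inequality replaces the dichotomy. Evaluated at a boundary point it also gives
the double normal estimate, so the lemma on bordered matrices is not needed.
The tangential-normal estimate follows from a shortened form of the barrier in
\cite{Guan,Y1}.

For Theorem \ref{global} we differentiate the equation along complex affine
maps which are isometric at the maximum point. Infinitesimal rotations were
used in flat space by Ivochkina-Trudinger-Wang \cite{ITW} and Dinew-Sroka
\cite{DS}; see also \cite{GMYZ}. Here the rotation is chosen to cancel the
gradient of the weight in the test function, except along one complex line, and
there the remainder is harmless. No third order term has to be absorbed. The
double exponential weight is familiar from the Hermitian Monge-Amp\`ere
equation (cf.\ \cite{GL}).

For the Liouville theorem we keep two ideas of \cite{DK}: smoothing a convex
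function of the solution, and compactness of translates. Maximizing a single
functional replaces the induction on dimension in \cite{DK,Sz,FMW}. A
supporting hyperplane argument like our last step appears in Fang-Ma-Wu
\cite{FMW}.

\subsection*{Organization}
Section \ref{prelim} contains three elementary lemmas. Theorems \ref{boundary},
\ref{global} and \ref{existence} are proved in Sections \ref{secboundary},
\ref{secglobal} and \ref{secsolve}. The Liouville theorem is proved in Appendix
\ref{app}.

\section{Preliminaries}\label{prelim}

Let $\cC$ be the set of Hermitian matrices with eigenvalues in $\Gamma$, and
$F(A)=f(\lambda(A))$. Recall (cf.\ \cite{CNS}) that $\cC$ is an open convex
cone, stable under adding non-negative matrices, that $F$ is smooth and concave
on $\cC$, and that its gradient $F'(A)$ is $\mathrm{diag}(f_i)$ in a unitary
basis diagonalizing $A$.

Let $u\in C^3(M)\cap C^2(\bar M)$ be an admissible solution. The letter $C$
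denotes uniform constants. All our holomorphic charts come from a fixed finite
atlas by affine changes which are bounded together with their inverses. We
identify $\mathbb C^n$ with $\mathbb R^{2n}$ by
$z_i=x_{2i-1}+\sqrt{-1}x_{2i}$, write $D_r=\partial/\partial x_r$, and
normalize the Riemannian metric by $|\xi|_g^2=g_{i\bar j}\xi^i\bar\xi^j$.
Matrices carry the Hilbert-Schmidt norm.

In a chart, the Gram-Schmidt process gives a unitary frame
$e_i=\sum_{l\leq i}E_{il}\,\partial/\partial z_l$. In this frame $\g[u]$ has
the matrix $A=E(\chi_{i\bar j}+u_{i\bar j})E^*$, and $F(A)=\psi$. Put
$$P=\frac{F'(A)}{\sum f_i},\qquad
\cL w=\tr\big(PE(w_{i\bar j})E^*\big)=\sum_{r,s}a^{rs}D_rD_sw.$$
Then $P>0$, $\tr P=1$, $PA=AP$, and $\cL$ does not depend on the chart. The
real symmetric matrix $a=(a^{rs})$ is positive definite, uniformly bounded, and
commutes with $J$. Write $\langle\xi,\xi'\rangle_a=\sum a^{rs}\xi_r\xi'_s$ and
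$|\xi|_a^2=\langle\xi,\xi\rangle_a$. Thus
$$\cL(vw)=v\cL w+w\cL v+2\langle Dv,Dw\rangle_a.$$

Concavity gives $\cL(\ub-u)\geq0$, and admissibility gives
$\tr_\omega\g[u]>0$. By the maximum principle $\ub\leq u\leq\bar u$, where
$\bar u$ solves the linear problem $\tr_\omega\g[\bar u]=0$,
$\bar u|_{\partial M}=\varphi$. With $\sigma$ the distance to $\partial M$, it
follows that
\begin{equation}\label{C0}
|u-\varphi|\leq C\sigma,\qquad \sup_M|u|+\sup_{\partial M}|\nabla u|\leq C.
\end{equation}

The first lemma is well known (cf.\ \cite{Sz,Y1}).

\begin{lemma}\label{trace}
$\sum f_i\geq1/C$ and $0\leq\tr(PA)\leq C$.
\end{lemma}

\begin{proof}
By \eqref{ray} the concave function $t\mapsto f(t\lambda)$ is non-decreasing,
so $\sum f_i\lambda_i\geq0$. Let $R=\max_{\cK}|\lambda|$ and
$\vec1=(1,\dots,1)$. Then $\psi\leq f(R\vec1)$, and both claims follow from
\[
0<f(2R\vec1)-f(R\vec1)\leq f(2R\vec1)-f(\lambda)
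\leq 2R\sum f_i-\sum f_i\lambda_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{strict}
Let $\rho$ be a smooth function without critical points near a compact subset
of $\bar M$. There are $N,\tau,\varepsilon>0$, uniform apart from their
dependence on $\rho$ and on this set, such that there
$$\cL(\ub-u+\tau e^{N\rho})\geq\varepsilon.$$
\end{lemma}

\begin{proof}
Let $\underline A$ and $H$ be the matrices of $\g[\ub]$ and of
$$\ddbar e^{N\rho}=Ne^{N\rho}\sqrt{-1}\,
(N\partial\rho\wedge\bar\partial\rho+\partial\bar\partial\rho).$$
Since $\underline A$ stays in a fixed compact subset of $\cC$, we have
$C^{-1}I\leq F'(\underline A)\leq CI$. Fix $N$ so large that
$\tr(F'(\underline A)H)\geq c>0$. For small $\tau$ the matrix
$A'=\underline A+\tau H-\tau^2I$ lies in $\cC$, and Taylor's formula gives
$$F(A')\geq F(\underline A)+c\tau-C\tau^2\geq\psi=F(A).$$
By concavity $\tr(P(A'-A))\geq0$. This is the claim with $\varepsilon=\tau^2$.
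\end{proof}

\begin{lemma}\label{once}
In each chart, for $1\leq s\leq2n$,
$$|\cL(D_su)|\leq C\Big(1+\sum_{r\leq2n-2}|DD_ru|_a\Big).$$
\end{lemma}

\begin{proof}
With $T=(D_sE)E^{-1}$ we have
$$D_sA=E(D_s\chi_{i\bar j}+D_su_{i\bar j})E^*+TA+AT^*.$$
By Lemma \ref{trace}, $\tr(PD_sA)=D_s\psi/\sum f_i$ is bounded. Hence
$|\cL(D_su)|\leq C(1+|PA|)$, and it remains to estimate $PA$.

Up to a bounded error, each of the first $n-1$ columns of $A$ is a combination,
with bounded coefficients, of the vectors $\theta_r=(e_iD_ru)_{i=1}^n$,
$r\leq2n-2$. Since $P^2\leq P$,
$$|P\theta_r|^2\leq\theta_r^*P\theta_r=|DD_ru|_a^2.$$
This bounds the first $n-1$ columns of $PA$. As $PA$ is Hermitian, only its
last diagonal entry is left, and that is controlled by the others because
$|\tr(PA)|\leq C$.
\end{proof}

\section{Quantitative Boundary Estimates}\label{secboundary}

By Cartan's theorem \cite{Cartan} (see also \cite{FL}), a real analytic Levi
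flat hypersurface is locally $\{\mathrm{Im}\,z_n=0\}$ in suitable holomorphic
coordinates. Write $\nu=2n$. Each boundary point is thus the origin of a chart
in which $M$ is $\{x_\nu>0\}$ and which contains the closure of
$\Omega=\{|z|<1,\ x_\nu>0\}$. Apply Lemma \ref{strict} with $\rho=-x_\nu$ and
put
$$h=\ub-u+\tau(e^{-Nx_\nu}-1).$$
Using also $\ub\leq u$ and \eqref{C0}, we have
\begin{equation}\label{h}
\cL h\geq\varepsilon,\ h\leq0\text{ on }\bar\Omega;\qquad
h=0\text{ on }\{x_\nu=0\};\qquad |Dh(0)|\leq C.
\end{equation}
For $r,s<\nu$ the derivatives $D_rD_su(0)=D_rD_s\varphi(0)$ are bounded.
Theorem \ref{boundary} therefore follows from the next two propositions.

\begin{proposition}
Let $S=1+\sum_{r<\nu}|D_rD_\nu u(0)|^2$. Then $|D_\nu^2u(0)|\leq CS$.
\end{proposition}

\begin{proof}
At the origin $D_rD_sh=0$ for $r,s<\nu$, and
$|a^{r\nu}|\leq C\sqrt{a^{\nu\nu}}$. So
$$\varepsilon\leq\cL h\leq C\sqrt{a^{\nu\nu}S}+a^{\nu\nu}D_\nu^2h
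\leq\varepsilon+a^{\nu\nu}\Big(\frac{C^2S}{4\varepsilon}+D_\nu^2h\Big).$$
Thus $D_\nu^2h\geq-CS$, which gives $D_\nu^2u\leq CS$. The lower bound follows
from $\tr_\omega\g[u]>0$.
\end{proof}

\begin{proposition}
$|D_sD_\nu u(0)|\leq C\sqrt K$ for $s<\nu$.
\end{proposition}

\begin{proof}
Let $v=u-\varphi$ and
$$\Theta=\sum_{r<\nu}(D_rv)^2\pm\sqrt K\,D_sv,\qquad
\cE=\sum_{r<\nu}|DD_rv|_a^2.$$
Then $\Theta\leq CK$, and $\Theta=0$ on $\{x_\nu=0\}$. By Lemma \ref{once},
$$\cL\Theta\geq2\cE-C\sqrt K(1+\sqrt{\cE})\geq-CK.$$
Set $\Psi=\Theta+K(L_1h-L_2|z|^2)$. By \eqref{h} we can choose uniform
constants, first $L_2$ so that $\Psi\leq0$ on $\partial\Omega$ for all
$L_1\geq0$, and then $L_1$ so that $\cL\Psi>0$ in $\Omega$. Hence
$\Psi\leq0=\Psi(0)$ in $\Omega$. So $D_\nu\Psi(0)\leq0$, that is,
\[
\pm\sqrt K\,D_\nu D_sv(0)\leq-KL_1D_\nu h(0)\leq CK.\qedhere
\]
\end{proof}

\section{Quantitative Global Estimates}\label{secglobal}

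\begin{proof}[Proof of Theorem \ref{global}]
Take a Morse function on the double of $\bar M$ and move its finitely many
critical points off $\bar M$ by a diffeomorphism. This gives a function $\rho$
without critical points on $\bar M$. By Lemma \ref{strict} and \eqref{C0},
$h=\ub-u+\tau e^{N\rho}+\mathrm{const}$ satisfies
$$\cL h\geq\varepsilon,\qquad 0\leq h\leq C,\qquad
|\nabla h|\leq C\sqrt K\quad\text{on }\bar M.$$
Let $\eta=e^{mh}$, with $m>0$ to be chosen. Until then, constants which depend
on $m$ are written $C_m$. We have $1\leq\eta\leq C_m$ and
\begin{equation}\label{weight}
\cL\eta\geq m\varepsilon\eta+|D\eta|_a^2/\eta.
\end{equation}

Let $(p,\xi)$ maximize $e^\eta\big(\nabla^2u(\xi,\xi)+|\nabla u|^2\big)$ on the
unit tangent bundle of $\bar M$, and put
$\Lambda=\nabla^2u(\xi,\xi)+|\nabla u|^2$ at $p$. Since $\tr_\omega\g[u]>0$,
the trace of $\nabla^2u$ is at least $-C\sqrt K$, so an upper bound for
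$\nabla^2u$ is enough. It thus suffices to prove $\Lambda\leq CK$ when
$p\in M$ and $\Lambda\geq2K$.

Choose a chart centered at $p$ with $g_{i\bar j}(0)=\delta_{ij}$. All
computations below are at the origin. Put
$$G=D^2u,\qquad \cE=|Ga^{1/2}|^2=\sum_r|DD_ru|_a^2,\qquad q=D\eta,$$
and note that $|q|\leq C_m\sqrt K$. The vector $\xi$ is an eigenvector of
$\nabla^2u=G+O(\sqrt K)$ with eigenvalue at least $\Lambda/2$, and
$|G\xi|_a^2\leq\cE$. Therefore
\begin{equation}\label{small}
\Lambda^2|\xi|_a^2\leq C(\cE+K).
\end{equation}

\smallskip
\noindent\textbf{Step 1: the rotation.}
Write $q=2b+q'$ with $q'\in\mathbb C\xi$ and $b\perp\mathbb C\xi$. Using the
standard Hermitian product, define the skew-Hermitian map
$$Bz=(z,b)\xi-(z,\xi)b.$$
As a real matrix it satisfies $B^T\xi=b$ and $B^TB=|b|^2\Pi$, where $\Pi$ is
the orthogonal projection onto $\mathbb C\xi+\mathbb Cb$. Set
$\beta=|Ba^{1/2}|$ and $\kappa=|q|\,|\xi|_a$. Since $a$ commutes with $J$,
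$$\beta^2=\tr(aB^TB)=2|b|_a^2+2|b|^2|\xi|_a^2,\qquad |q'|_a=|q'|\,|\xi|_a.$$
Together with $|q|^2=4|b|^2+|q'|^2$ and $2|b|_a^2\leq|q|_a^2+|q'|_a^2$, this
gives
\begin{equation}\label{cancel}
\begin{gathered}
2\beta^2-4\langle b,q\rangle_a+|q|_a^2=|q'|_a^2+4|b|^2|\xi|_a^2=\kappa^2,\\
\beta^2\leq|q|_a^2+\kappa^2.
\end{gathered}
\end{equation}

Let $U(t)$ be the complex matrix whose columns are $e_1,\dots,e_n$ at the point
$t\xi$, so that $U(0)=I$. The holomorphic map
$$\Phi_t(z)=t\xi+U(t)e^{tB}z$$
has isometric differential at $z=0$. With dots for $t$-derivatives at $t=0$,
$$X:=\dot\Phi=\xi+(B+\dot U)z,\qquad
\ddot\Phi=Zz,\quad Z=B^2+2\dot UB+\ddot U.$$
The real components of $X$ satisfy
\begin{equation}\label{X}
\cL X^r=0,\qquad \sum_r|DX^r|_a^2\leq(\beta+C)^2.
\end{equation}
We estimate $\cL\cN$ from both sides, where
$$\cN=\nabla^2u(X,X)+|\nabla u|^2|X|_g^2.$$

\smallskip
\noindent\textbf{Step 2: the upper bound.}
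By the choice of $(p,\xi)$ we have $\cN\leq\Lambda e^{\eta(0)-\eta}|X|_g^2$,
with equality at the origin. From $B^T\xi=b$ and \eqref{X},
$$D|X|_g^2=2b+O(1),\qquad \cL|X|_g^2\leq2\beta^2+C(1+\beta).$$
Using \eqref{cancel} we obtain, with $C_1$ independent of $m$,
\begin{equation}\label{upper}
\begin{aligned}
\Lambda^{-1}\cL\cN
&\leq\cL|X|_g^2-2\langle D|X|_g^2,q\rangle_a+|q|_a^2-\cL\eta\\
&\leq\kappa^2+C(1+\beta+|q|_a)-\cL\eta\\
&\leq2\kappa^2+C_1(1+|q|_a)-\cL\eta.
\end{aligned}
\end{equation}

\smallskip
\noindent\textbf{Step 3: the lower bound.}
Let $A(t)$ be the matrix at the origin of
$\Phi_t^*\g[u]=\Phi_t^*\chi+\ddbar(u\circ\Phi_t)$. Because $d\Phi_t(0)$ is an
isometry, $F(A(t))=\psi(t\xi)$. Differentiating twice, we get
$\tr(P\ddot A)\geq-C$ from concavity and Lemma \ref{trace}. The contribution of
$\chi$ to $\ddot A$ is at most $C(1+|B|^2)\leq C_mK$. Moreover
$$\partial_t^2(u\circ\Phi_t)\big|_{t=0}=D^2u(X,X)+Du\cdot Zz,$$
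and
$$|\cL(Du\cdot Zz)|=2|\tr(aGZ)|\leq2\sqrt{\cE}\,|Za^{1/2}|
\leq C_m(1+\beta)\sqrt{K\cE}.$$
Hence
$$\cL\big(D^2u(X,X)\big)\geq-C_m(1+\beta)\sqrt{K\cE}-C_mK.$$

The rest of $\cN$ has the form
$$\cN-D^2u(X,X)=\sum c^{rs}D_ruD_su+\sum c^rD_ru,\qquad c^{rs}(0)=\delta_{rs},$$
where the $c^r$ come from the Christoffel symbols. Each coefficient $c$ is a
quadratic form in $X$ whose entries depend only on the metric. So \eqref{X}
gives $|c|\leq C$, $|Dc|_a\leq C(1+\beta)$ and $|\cL c|\leq C(1+\beta)^2$. By
the product rule and Lemma \ref{once},
$$\cL\big(\cN-D^2u(X,X)\big)\geq2\cE-C(1+\beta)\sqrt{K\cE}-CK(1+\beta)^2.$$
Adding the two bounds and using Young's inequality and \eqref{cancel}, we get,
with $C_m\geq1$,
\begin{equation}\label{lower}
\cL\cN\geq\cE-C_mK(1+|q|_a^2+\kappa^2).
\end{equation}

\smallskip
\noindent\textbf{Step 4: conclusion.}
Fix $m=(1+C_1+C_1^2)/\varepsilon$. By \eqref{weight} there is a uniform
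$c_0\in(0,1)$ such that
$$\cL\eta-C_1(1+|q|_a)\geq1+\frac{|q|_a^2}{2\eta}\geq2c_0(1+|q|_a^2).$$
We may assume $c_0\Lambda\geq C_mK$ for the constant $C_m$ in \eqref{lower}.
Comparing \eqref{upper} with \eqref{lower}, and then using \eqref{small}, we
find
$$\cE+K\leq3\Lambda\kappa^2\leq CK\Lambda|\xi|_a^2
\leq\frac{CK}{\Lambda}(\cE+K).$$
Thus $\Lambda\leq CK$.
\end{proof}

\section{Solving Equations}\label{secsolve}

We now prove Theorem \ref{existence}.

\subsection{The a priori estimate}
Let $u\in C^4(\bar M)$ be an admissible solution. Theorems \ref{boundary} and
\ref{global} give $|\nabla^2u|\leq CK$. In view of \eqref{C0}, estimate
\eqref{C2} follows once $K$ is uniformly bounded.

If it is not, there are solutions $u^j$ of problems with the same known data
and the same bounds, and points $p_j\to p$, such that
$$R_j:=\sup_M|\nabla u^j|=|\nabla u^j(p_j)|\to\infty.$$
Take a chart at $p$ in which $g$ is Euclidean at $p$ and in which $M$ is
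locally a half-space if $p\in\partial M$. The functions
$v^j(z)=u^j(p_j+z/R_j)$ are uniformly bounded in $C^2$, and $|Dv^j(0)|\to1$.

Suppose $R_j\sigma(p_j)$ is bounded along a subsequence. By \eqref{C0}, the
oscillation of $v^j$ on a closed unit half-ball centered at $0$ tends to zero.
A further subsequence then converges there in $C^1$ to a constant, which
contradicts $|Dv^j(0)|\to1$.

So the domains of the $v^j$ exhaust $\mathbb C^n$. Along a subsequence
$v^j\to v$ in $C^1_{\mathrm{loc}}$ and $D^2v^j\to D^2v$ weakly, where
$v\in W^{2,\infty}(\mathbb C^n)$ and $|Dv(0)|=1$. The matrices $A_j\in\cC$ of
$\g[u^j]$ satisfy, locally uniformly,
$$R_j^{-2}A_j(p_j+z/R_j)=\big(v^j_{i\bar l}(z)\big)+o(1).$$
Since $\overline{\cC}$ is closed and convex, $v$ satisfies hypothesis (a) of
Theorem \ref{liouville}.

To check hypothesis (b), suppose $w-v$ has a local maximum at $z_0$ and
$(w_{i\bar l}(z_0))\in\cC$. Fix $\epsilon>0$ with
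$A_0=(w_{i\bar l}(z_0))-\epsilon I\in\cC$. The functions $w-|z-z_0|^4-v^j$ have
local maxima at points tending to $z_0$. At the corresponding points of $M$ we
have $A_j\geq R_j^2A_0$ for large $j$. By \eqref{ray},
$$\max_{\cK}f\geq F(A_j)\geq F(R_j^2A_0)\longrightarrow\sup_\Gamma f,$$
which is impossible by \eqref{elliptic}. Theorem \ref{liouville} now shows that
$v$ is constant, a contradiction. This proves \eqref{C2}.

\subsection{Existence and uniqueness}
Every admissible solution is a subsolution, and so lies below any other
admissible solution. This gives uniqueness.

For existence we first smooth the subsolution. The linearization of the
equation at $\ub\in C^3(\bar M)$ has $C^1$ coefficients, so it maps some
$\zeta\in C^{2,\alpha}(\bar M)$ with $\zeta|_{\partial M}=0$ to the constant
$1$. For small $\tau>0$, the function $u'=\ub+\tau\zeta$ is admissible and
$f(\lambda(\g[u']))>\psi$ on $\bar M$. Approximate $\Delta u'$ in
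$C^{\alpha/2}$ by a smooth function and solve Poisson's equation with boundary
value $\varphi$. The solution $u_0\in C^{k+2,\alpha}(\bar M)$ is $C^2$-close to
$u'$, so it is an admissible subsolution.

For $t\in[0,1]$ consider
$$f(\lambda(\g[u_t]))=(1-t)f(\lambda(\g[u_0]))+t\psi,\qquad
u_t|_{\partial M}=\varphi.$$
The right-hand sides are at least $\psi$ and are bounded in $C^{k,\alpha}$, and
$u_0$ is a subsolution for every $t$. The set of $t$ for which there is an
admissible solution in $C^{k+2,\alpha}(\bar M)$ contains $0$. It is open by the
implicit function theorem.

By \eqref{C2} the $u_t$ are bounded in $C^2(\bar M)$. By \eqref{nondeg} the
eigenvalues $\lambda(\g[u_t])$ then stay in a compact subset of $\Gamma$, so
the equations are uniformly elliptic and concave in the real Hessian. For such
equations, with smooth boundary, $C^2$ right-hand side and $C^4$ boundary
values, a $C^2(\bar M)$ bound implies a $C^{2,\gamma}(\bar M)$ bound for some
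$\gamma>0$. This is the Evans-Krylov theorem up to the boundary; see
\cite{CKNS} or \cite[Section 17.8]{GT}. Schauder theory now bounds $u_t$ in
$C^{k+2,\alpha}(\bar M)$, so the set is also closed.

Thus $u=u_1$ solves \eqref{main}. Applying the a priori estimate to $u$ with
the original subsolution $\ub$ gives \eqref{C2} with the stated dependence. The
proof of Theorem \ref{existence} is complete.

\appendix
\section{A Liouville type theorem}\label{app}

This is the case of the theorem of Dinew-Ko{\l}odziej \cite{DK} and
Sz\'ekelyhidi \cite{Sz} that we need.

\begin{theorem}\label{liouville}
A real function $v\in W^{2,\infty}(\mathbb C^n)$ is constant if
\begin{enumerate}
\item[(a)] $(v_{i\bar j})\in\overline{\cC}$ almost everywhere, and
\item[(b)] $(w_{i\bar j}(z_0))\notin\cC$ whenever $w\in C^2$ and $w-v$ has a
local maximum at $z_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $R$, and let $\mathcal S$ be the set of all $v$ satisfying (a), (b) and
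$|v|_{W^{2,\infty}}\leq R$. It is invariant under translations. It is also
compact for locally uniform convergence: (a) passes to limits by convexity, and
(b) does so because $\cC$ is open and subtracting $|z-z_0|^4$ makes a maximum
strict.

Let $\mu$ be the standard Gaussian probability measure. The functional
$$\mathcal I(v)=\log\int e^v\,d\mu-v(0)$$
is continuous on $\mathcal S$ and vanishes on constants. By (a) every
$v\in\mathcal S$ is subharmonic, so $v(0)\leq\int v\,d\mu$. By Jensen's
inequality, $\mathcal I(v)>0$ unless $v$ is constant. It therefore suffices to
show that a maximizer $v$ of $\mathcal I$ on $\mathcal S$ is constant.

Put $w(z)=\log\int e^{v(z+y)}d\mu(y)$. Then
$(w-v)(z)=\mathcal I(v(z+\cdot))$ is maximal at $0$, so
$W=(w_{i\bar j}(0))\notin\cC$. Hence there is a Hermitian $T\neq0$ with
$$\tr(TW)\leq0\leq\tr(TA)\quad\text{for all }A\in\overline{\cC}.$$
In particular $T\geq0$. After a unitary change of coordinates,
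$T=\mathrm{diag}(t_1,\dots,t_n)$ with $t_1>0$. Let $d\mu'=e^{v-w(0)}d\mu$,
$v_i=\partial v/\partial z_i$ and $c_i=\int v_i\,d\mu'$. Differentiating $w$
gives
$$0\geq\tr(TW)=\int\sum_it_iv_{i\bar i}\,d\mu'
+\int\sum_it_i|v_i-c_i|^2\,d\mu'.$$
The first integrand is non-negative by (a). So if $t_i>0$, then $v_i$ is
constant, and the bounded function $v$ does not depend on $z_i$.

If $t_l=0$, exchange $t_1$ and $t_l$. By the symmetry of $\Gamma$ the new
matrix is still non-negative on $\overline{\cC}$, so (a) gives
$t_1v_{l\bar l}\geq0$ almost everywhere. Thus $v$ is bounded and subharmonic in
the variable $z_l\in\mathbb C$, and does not depend on $z_l$ either. Hence $v$
is constant.
\end{proof}

\end{document}
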